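\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of the clique-factor theorem for graphs\\
with sublinear $\ell$-independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\ell$-independence number $\alpha_\ell(G)$ is the largest order of a
$K_\ell$-free induced subgraph of $G$. Han, Hu, Wang and Yang found the
asymptotic minimum degree threshold for $K_r$-factors in $n$-vertex graphs
whose $\ell$-independence number is at most a suitable function $n^{1-o(1)}$.
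We give a short proof of the full version of their theorem. It needs neither
the regularity lemma nor any earlier result on tilings or absorbing sets. The
only results quoted are the minimax theorem and the inequalities of Chernoff
and Azuma.
\end{abstract}

\section{Introduction}

A family of vertex-disjoint copies of $K_r$ in a graph $G$ is called a
\emph{$K_r$-tiling}, and it is a \emph{$K_r$-factor} if every vertex of $G$
belongs to one of the copies. By the Hajnal--Szemer\'edi theorem~\cite{HS},
minimum degree $(1-\frac1r)n$ forces a $K_r$-factor in a graph of order
$n\in r\mathbb N$. The examples showing that this is sharp have independent
sets of linear size, and a smaller degree is enough once such sets are
forbidden.

\subsection{Motivation}

For $\ell\ge2$, write $\alpha_\ell(G)$ for the largest order of a
$K_\ell$-free induced subgraph of $G$. Under the assumption
$\alpha_2(G)=o(n)$, the threshold for $K_r$-factors was found by Balogh, Molla
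and Sharifzadeh~\cite{BMS} for $r=3$ and by Knierim and Su~\cite{KS} for
$r\ge4$. Nenadov and Pehova~\cite{NP} raised the problem for
$\alpha_\ell(G)=o(n)$ and settled the case $r=\ell+1$. Chang, Han, Kim, Wang
and Yang~\cite{CHKWY} treated $\ell\ge\frac34r$ and showed that the answer
involves a Ramsey--Tur\'an density, and Chen, Han and Yang~\cite{CHY} treated
$r=\ell+2$.

Han, Hu, Wang and Yang~\cite{HHWY} handled all $r>\ell\ge2$ under a slightly
stronger bound on $\alpha_\ell(G)$. Their theorem is the subject of this paper.
Very recently, Hou, Wang and Yin~\cite{HWY} solved the problem for
$\alpha_\ell(G)=o(n)$ and all $r>\ell\ge2$. The proofs in~\cite{HHWY}
and~\cite{HWY} both rest on Szemer\'edi's regularity lemma and on the theory of
reachability and closed sets. Our aim is to prove the theorem of~\cite{HHWY}
without either.

\subsection{Main results and discussions}

The statement uses the following density.

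\begin{definition}[\cite{HHWY}]
Let $\mathbf{RT}^*_\ell(n,K_s,x)$ be the largest minimum degree of a
$K_s$-free graph $G$ of order $n$ with $\alpha_\ell(G)\le x$, or $0$ if there
is no such graph. For a monotone increasing function $f$, put
\[
\varrho^*_\ell(s,f):=\lim_{\alpha\to0}\ \limsup_{n\to\infty}
\frac{\mathbf{RT}^*_\ell(n,K_s,f(\alpha n))}{n}.
\]
\end{definition}

\begin{theorem}[Han, Hu, Wang and Yang {\cite[Theorem 1.8]{HHWY}}]\label{thm:main}
Fix integers $r>\ell\ge2$, put $\lambda=1/\lfloor\frac r\ell+1\rfloor$, and fix
a monotone increasing function $f$ with
$f(n)\le n^{1-\omega(n)\log^{-\lambda}n}$, where $\omega(n)\to\infty$. For each
$\mu>0$ there is $\alpha>0$ such that, if $n\in r\mathbb N$ is large and $G$ is
a graph of order $n$ with
\[
\delta(G)\ge\left(\max\left\{\frac{r-\ell}{r},\
\frac1{2-\varrho^*_\ell(r-1,f)}\right\}+\mu\right)n
\quad\text{and}\quad \alpha_\ell(G)<f(\alpha n),
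\]
then $G$ has a $K_r$-factor.
\end{theorem}

As in the proof in~\cite{HHWY}, the function $f$ is fixed before the constants
are chosen. Constructions showing that the degree condition is sharp are given
there too. The theorem of~\cite{HWY} has the ordinary Ramsey--Tur\'an density
$\varrho_\ell(r-1)$ in place of $\varrho^*_\ell(r-1,f)$. It allows a larger
$\ell$-independence number but may ask for a larger degree, so neither
statement contains the other (see Section~\ref{sec:conc}).

We prove a slightly more general result, in which the Ramsey--Tur\'an density
is replaced by the one consequence of it that we use. Throughout,
\[
q:=\left\lfloor r/\ell\right\rfloor+1,\qquad\text{so that}\qquad
q\ge2\quad\text{and}\quad(q-1)\ell\le r<q\ell .
\]

\begin{theorem}\label{thm:general}
For all $r>\ell\ge2$ and $\mu>0$ there is $C>0$ with the following property.
If $n\in r\mathbb N$ is large, then a graph $G$ of order $n$ has a $K_r$-factor
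provided that
\begin{enumerate}
\item[\rm(G1)] $\delta(G)\ge\left(\max\{1-\frac\ell r,\frac12\}+\mu\right)n$;
\item[\rm(G2)] $\alpha_\ell(G)\le n\exp(-C\log^{1-1/q}n)$;
\item[\rm(G3)] for every vertex $v$ and every set $W$ of at most $\mu n$
vertices, $N(v)\setminus W$ contains a copy of $K_{r-1}$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows by the cover threshold computation
of~\cite{CHKWY,HHWY}, which we include.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\varrho=\varrho^*_\ell(r-1,f)$ and $b=1/(2-\varrho)\ge\frac12$. By the
definition of $\varrho$, there is $\alpha\in(0,1)$ such that every graph $H$ of
sufficiently large order $h$ with $\delta(H)\ge(\varrho+\mu)h$ and
$\alpha_\ell(H)\le f(2\alpha h)$ contains $K_{r-1}$. Let $G$ be as in the
statement. Then (G1) holds, and so does (G2), because
$f(\alpha n)\le f(n)\le n\exp(-\omega(n)\log^{1-1/q}n)$.

For (G3), let $H=G[N(v)\setminus W]$. Its order $h$ is at least $bn\ge n/2$, so
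$\alpha_\ell(H)\le f(2\alpha h)$. Since $(1-b)n=(1-\varrho)bn\le(1-\varrho)h$,
we also have
\[
\delta(H)\ge h-(1-b-\mu)n\ge(\varrho+\mu)h .
\]
Thus $H$ contains $K_{r-1}$, and Theorem~\ref{thm:general} applies.
\end{proof}

\subsection{Comparison with earlier proofs}

Like~\cite{HHWY} and~\cite{HWY}, we find an absorbing set and an almost perfect
tiling. The difference is that all our arguments take place in $G$ itself, with
no reduced graph. There are three main changes.

First, the almost perfect tiling comes from a random greedy process. At each
step we delete a random clique that contains every remaining vertex with nearly
the same probability. The relative degrees into the remaining set are then
nearly martingales, so the degree condition persists and the process can
continue. This replaces the regularity lemma and Koml\'os's tiling
theorem~\cite{Kom} in~\cite{HHWY}, and the weighted reduced graphs and their
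embedding algorithm in~\cite{HWY}.

Second, we show that almost every edge extends to a $K_{r+1}$, even after a
bounded number of other vertices are forbidden. Together with (G3), this gives
absorbers for \emph{every} $r$-set by a greedy construction. The closed sets
of~\cite{HHWY,HWY} are not needed, and neither is the reachability
lemma~\cite[Lemma 5.1]{CHKWY}, whose proof is another application of the
regularity method.

Third, we arrange the absorbers along a linear order. This takes the place of
the absorbing lemma of~\cite{NP} used in~\cite{HHWY}, which depends on
Montgomery's random template~\cite{Mon}.

\medskip\noindent\textbf{Notation.}
We write $V=V(G)$, $d_U(v)=|N(v)\cap U|$ and $[k]=\{1,\dots,k\}$. A vertex
counts as one of its own non-neighbors. A \emph{$k$-clique} is a set of $k$
pairwise adjacent vertices, and an \emph{ordered $k$-clique} is a $k$-tuple
listing such a set. We say that $U\subseteq V$ \emph{has a factor} if $G[U]$
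has a $K_r$-factor. Logarithms are natural, and $x\ll y$ means that $x>0$ is
small enough in terms of $y$ and all constants further to the right.

\section{Proof strategy and preliminaries}

From now on we fix $r>\ell\ge2$ and $\mu>0$, choose
\[
\tfrac1n\ll\tfrac1C\ll\eta\ll\eps\ll\xi\ll\gamma\ll\mu,\tfrac1r ,
\]
and let $G$ be a graph of order $n\in r\mathbb N$ satisfying (G1)--(G3).

\subsection{The absorption method}

Following the method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, we
divide the proof into two lemmas. They are proved in Sections~\ref{sec:abs}
and~\ref{sec:tile}, respectively.

\begin{lemma}[Absorbing set]\label{lem:absorbing}
There is a set $A\subseteq V$ with $|A|\le\mu n/2$ such that $A\cup R$ has a
factor whenever $R\subseteq V\setminus A$, $|R|\le\xi n$ and $r$ divides
$|A\cup R|$.
\end{lemma}

\begin{lemma}[Almost perfect tiling]\label{lem:tiling}
If $A\subseteq V$ and $|A|\le\mu n/2$, then $G-A$ has a $K_r$-tiling that
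misses at most $\xi n$ of its vertices.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $A$ from Lemma~\ref{lem:absorbing} and a tiling of $G-A$ from
Lemma~\ref{lem:tiling}. Let $R\subseteq V\setminus A$ be the set it misses. As
$r$ divides $n$, it divides $|A\cup R|$, so a factor of $A\cup R$ completes the
tiling.
\end{proof}

\subsection{Tools}

We use three textbook facts; see~\cite{AS} for the last two.
\begin{itemize}
\item \emph{Minimax theorem.} Let $\mathcal K$ be a family of subsets of a
finite set $U$. Suppose that for every $w:U\to[0,1]$ with $w(U)=1$, some
$K\in\mathcal K$ has $w(K)\le b$, where $w(K)=\sum_{u\in K}w(u)$. Then there is
a random $K\in\mathcal K$ with $\PP(u\in K)\le b$ for all $u\in U$.
\item \emph{Chernoff's inequality.} A binomial random variable with mean $m$
lies in $[m/2,2m]$ with probability at least $1-2e^{-m/8}$.
\item \emph{Azuma's inequality.} If $Z_0,\dots,Z_n$ is a submartingale with
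$|Z_{t+1}-Z_t|\le b$ for all $t$, then
$\PP(Z_n\le Z_0-a)\le\exp(-a^2/(2nb^2))$ for $a>0$.
\end{itemize}

Assumption (G2) enters only through the next lemma. It is a version
of~\cite[Lemma 3.6]{HHWY}, which goes back to Balogh, Hu and
Simonovits~\cite{BHS}, with an arbitrary dense family of cliques in place of a
regular tuple. The proof in~\cite{HHWY} uses dependent random choice for
hypergraphs. We only need the basic bipartite argument (see~\cite{FS}), applied
to one coordinate at a time.

\begin{lemma}\label{lem:box}
Let $p\in[q]$ and let $\cF$ be a family of at least $\eta n^p$ ordered
$p$-cliques. Then there are $\ell$-cliques $A_1,\dots,A_p$ with
$A_1\times\dots\times A_p\subseteq\cF$. In particular, $A_1\cup\dots\cup A_p$
is a $p\ell$-clique.
\end{lemma}

\begin{proof}
Put $s=\log^{1/q}n$ and $c=\max\{\ell,\log(1/\eta)\}$, so that $C\ge3c$. Let
$\cF_0=\cF$. For $i=1,\dots,p$ we find an $\ell$-clique $A_i$ such that
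\[
\cF_i:=\{y\in V^{p-i}:(v,y)\in\cF_{i-1}\text{ for all }v\in A_i\}
\]
has density at least $\exp(-cs^i)$ in $V^{p-i}$. Here $V^0$ is a single point,
so $\cF_p\ne\emptyset$ is the desired conclusion. The density bound holds for
$i=0$.

View $\cF_{i-1}$ as a bipartite graph between $V$ and $Y=V^{p-i}$. Choose
$t=\lceil s^{q-i}\rceil\le2s^{q-i}$ elements of $Y$ uniformly and
independently, and let $N\subseteq V$ be their common neighborhood. By
convexity,
\[
\EE|N|\ge n\exp(-cs^{i-1}t)\ge n\exp(-2cs^{q-1}).
\]
Call an $\ell$-subset of $V$ \emph{poor} if it has fewer than $\exp(-cs^i)|Y|$
common neighbors in $Y$. A poor set lies in $N$ with probability at most
$\exp(-cs^it)\le\exp(-cs^q)\le n^{-\ell}$, so the expected number of poor
subsets of $N$ is at most $1$. Hence, for some outcome, deleting a vertex from
each poor subset of $N$ leaves at least
\[
n\exp(-2cs^{q-1})-1>n\exp(-Cs^{q-1})\ge\alpha_\ell(G)
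\]
vertices. These contain an $\ell$-clique. It is not poor, and we take it as
$A_i$.
\end{proof}

\section{Finding almost perfect tilings}\label{sec:tile}

Call $U\subseteq V$ \emph{admissible} if $|U|>\xi n$ and
$d_U(v)\ge(1-\frac\ell r)|U|$ for every $v\in V$.

\subsection{A nearly uniform random clique}

The next lemma amounts to an almost perfect fractional tiling of an admissible
set. Sorting the vertices by dual weight and choosing a clique greedily is a
known way to obtain fractional matchings; see Keevash and Mycroft~\cite{KM}.

\begin{lemma}\label{lem:frac}
If $U$ is admissible and $|U|=m$, then there is a random $r$-clique
$K\subseteq U$ such that $\PP(u\in K)\le(1+3\eps)r/m$ for all $u\in U$.
\end{lemma}

\begin{proof}
Let $w:U\to[0,1]$ satisfy $w(U)=1$. By the minimax theorem, it suffices to find
an $r$-clique $K\subseteq U$ with $w(K)\le(1+3\eps)r/m$. List $U$ as
$u_1,\dots,u_m$ in nondecreasing order of weight, and put
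\[
U_j=\{u_k:k\le(j+\eps)m/r\}\qquad(0\le j\le r-1).
\]
Let $p=\lceil r/\ell\rceil\le q$. We build ordered cliques $(v_1,\dots,v_p)$
with $v_i\in U_{(i-1)\ell}$ one vertex at a time. The vertices
$v_1,\dots,v_{i-1}$ have at most $(i-1)\ell m/r$ non-neighbors in $U$
altogether, so there are at least $\eps m/r-1$ choices for $v_i$. This gives at
least $\eta n^p$ ordered cliques. By Lemma~\ref{lem:box}, there is a clique
$A_1\cup\dots\cup A_p$ with $|A_i|=\ell$ and $A_i\subseteq U_{(i-1)\ell}$.

List the vertices of $A_1$, then those of $A_2$, and so on, and let
$K=\{x_0,\dots,x_{r-1}\}$ consist of the first $r$. Then $x_j\in U_j$, so
$w(x_j)\le w(u_k)$ whenever
\[
(j+\eps)m/r<k\le(j+1)m/r .
\]
These $r$ ranges are disjoint, and each contains at least $(1-2\eps)m/r$
integers. Therefore $(1-2\eps)\frac mr\,w(K)\le w(U)=1$, which gives
$w(K)\le(1+3\eps)r/m$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:tiling}}

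Random greedy processes guided by a fractional matching have been used before,
for example in~\cite{KSW}. Here we take a new fractional tiling at every step,
so only the degrees have to be tracked.

\begin{proof}[Proof of Lemma~\ref{lem:tiling}]
Let $U_0=V\setminus A$. For $t=0,\dots,n-1$, if $U_t$ is admissible, obtain
$U_{t+1}$ from it by deleting a random clique given by Lemma~\ref{lem:frac}.
Otherwise let $U_{t+1}=U_t$. The deleted cliques form a tiling of $G-A$ that
misses exactly $U_n$. There cannot be $n$ deletions, so $U_n$ is not
admissible. It is therefore enough to show that, with positive probability,
$d_{U_n}(v)\ge(1-\frac\ell r)|U_n|$ for all $v\in V$, since then
$|U_n|\le\xi n$.

Fix $v$ and put $x_t=d_{U_t}(v)/|U_t|$. By (G1),
$x_0\ge1-\frac\ell r+\frac\mu2$. Condition on the process up to time $t$, and
suppose that $U_t$ is admissible and has size $m$. If $K$ is the clique deleted
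next, then
\[
x_{t+1}-x_t=\frac{rx_t-d_K(v)}{m-r}
\qquad\text{and}\qquad
\EE\,d_K(v)\le(1+3\eps)rx_t .
\]
As $m-r\ge\xi n/2$, this increment has absolute value at most $2r/(\xi n)$ and
mean at least $-6\eps r/(\xi n)$. Both bounds are trivial if $U_t$ is not
admissible. Thus $Z_t=x_t+6\eps rt/(\xi n)$ is a submartingale with
$|Z_{t+1}-Z_t|\le3r/(\xi n)$. Since $6\eps r/\xi\le\mu/4$, Azuma's inequality
gives
\[
\PP\left(x_n<1-\tfrac\ell r\right)\le\PP\left(Z_n\le Z_0-\tfrac\mu4\right)
\le\exp\left(-\frac{\mu^2\xi^2n}{288r^2}\right)<\frac1n .
\]
A union bound over $v$ finishes the proof.
\end{proof}

\section{Building an absorbing set}\label{sec:abs}

As in~\cite{NP}, an \emph{absorber} for an $r$-set $S$ is a set $T$ disjoint
from $S$ such that both $T$ and $T\cup S$ have factors.

\subsection{Finding absorbers}

In this subsection, fix $W\subseteq V$ with $|W|\le\mu n/2$. Call an edge $xy$
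of $G-W$ \emph{fragile} if there is a set $Z_{xy}\subseteq V\setminus\{x,y\}$
of size at most $2r^3$ that meets every $(r+1)$-clique of $G-W$ containing $x$
and $y$. The other edges of $G-W$ are \emph{sturdy}.

\begin{lemma}\label{lem:fragile}
At most $\eps n^2$ edges are fragile.
\end{lemma}

\begin{proof}
Suppose not, and fix a set $Z_{xy}$ for each fragile edge $xy$. By (G1) and
$(q-1)\ell\le r$, any $q-1$ or fewer vertices have at least $\mu n$ common
neighbors. So each fragile edge $xy$ extends greedily to at least
$(\mu n/3)^{q-2}$ ordered cliques $(x,y,v_3,\dots,v_q)$ that avoid
$W\cup Z_{xy}$.

Let $U$ be a uniformly random subset of $V\setminus W$. Keep such an ordered
clique if it lies in $U$ and $Z_{xy}\cap U=\emptyset$. This has probability at
least $2^{-q-2r^3}$, so for some $U$ we keep at least
$2^{-q-2r^3}\eps(\mu/3)^{q-2}n^q\ge\eta n^q$ ordered cliques. Applying
Lemma~\ref{lem:box} to them gives a clique $A_1\cup\dots\cup A_q\subseteq U$ of
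size $q\ell\ge r+1$. For $x\in A_1$ and $y\in A_2$, the edge $xy$ is fragile
and $Z_{xy}\cap U=\emptyset$. But $x$ and $y$ lie in an $(r+1)$-clique inside
$U$, contradicting the choice of $Z_{xy}$.
\end{proof}

We now join pairs of vertices by two $(r+1)$-cliques with one common vertex.
The same gadget appears in~\cite{HHWY}, as part of a reachability argument in
the style of Lo and Markstr\"om~\cite{LM}.

\begin{lemma}\label{lem:absorber}
Every $r$-set $S\subseteq W$ has an absorber $T\subseteq V\setminus W$ with
$|T|\le2r^3$.
\end{lemma}

\begin{proof}
Let $D$ be the set of vertices lying in more than $\mu n/4$ fragile edges. By
Lemma~\ref{lem:fragile}, $|D|\le8\eps n/\mu\le\mu n/4$. By (G1), each vertex
outside $W\cup D$ lies in at least $(\frac12+\frac\mu4)n$ sturdy edges. Hence
any two such vertices are joined by at least $\mu n/2$ paths consisting of two
sturdy edges.

Write $S=\{s_1,\dots,s_r\}$. Using (G3) repeatedly, choose pairwise disjoint
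sets
\[
L_1,\dots,L_r,\ B_1,\dots,B_{r-1}\subseteq V\setminus(W\cup D)
\]
such that every $L_i\cup\{s_i\}$ and every $B_i$ is an $r$-clique. With
$k=r(r-1)$, write
\[
L_1\cup\dots\cup L_r=\{a_1,\dots,a_k\},\qquad
B_1\cup\dots\cup B_{r-1}=\{b_1,\dots,b_k\}.
\]
Choose distinct new vertices $c_1,\dots,c_k$ such that all edges $a_jc_j$ and
$c_jb_j$ are sturdy. Extend these $2k$ edges one at a time to $(r+1)$-cliques
$P_j\supseteq\{a_j,c_j\}$ and $Q_j\supseteq\{c_j,b_j\}$ of $G-W$, each time
adding only vertices that have not been chosen before. Sturdiness makes this
possible, because we choose $k(2r+1)\le2r^3$ vertices in total.

The sets $T_j=P_j\cup Q_j$ are pairwise disjoint, and both
\[
T_j\setminus\{b_j\}=(P_j\setminus\{c_j\})\cup(Q_j\setminus\{b_j\})
\quad\text{and}\quad
T_j\setminus\{a_j\}=(P_j\setminus\{a_j\})\cup(Q_j\setminus\{c_j\})
\]
have factors. Let $T=T_1\cup\dots\cup T_k$. The sets $T_j\setminus\{b_j\}$ and
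the cliques $B_i$ partition $T$. The sets $T_j\setminus\{a_j\}$ and the cliques
$L_i\cup\{s_i\}$ partition $T\cup S$. So $T$ is an absorber for $S$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:absorbing}}

We follow the scheme of Montgomery~\cite{Mon} and of Nenadov and
Pehova~\cite{NP}: leftover vertices are covered using a random reservoir $X$,
and the unused part of $X$ is covered by absorbers attached to a sparse
template. Since every $r$-set has an absorber, a very simple template will do.

\begin{proof}[Proof of Lemma~\ref{lem:absorbing}]
By (G3), every neighborhood $N(v)$ contains at least $\mu n/r$ disjoint
$(r-1)$-cliques. Fix such a family for each $v$. Put each vertex into a set $X$
independently with probability $\gamma$. The number of cliques in the family of
$v$ that lie in $X$ is binomial with mean at least
$\gamma^{r-1}\mu n/r\ge2r\xi n$. By Chernoff's inequality and a union bound, we
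can fix $X$ with $|X|\le2\gamma n$ such that
\begin{equation}\label{eq:res}
N(v)\cap X\text{ contains at least $r\xi n$ disjoint $(r-1)$-cliques, for every }v\in V.
\end{equation}

Take any $Y\subseteq V\setminus X$ with $|Y|=|X|$, and list $X\cup Y$ so that
vertices of $X$ and $Y$ alternate. Call an $r$-subset of $X\cup Y$ \emph{short}
if it lies within $2r$ consecutive positions of the list. There are at most
$4^r|X\cup Y|$ short sets. For each short set $S$ in turn, choose an absorber
$T_S$ by Lemma~\ref{lem:absorber}, with $W$ being the union of $X\cup Y$ and
the earlier absorbers. This is allowed, since $W$ never has more than
\[
4\gamma n\,(1+4^r\cdot2r^3)\le\mu n/2
\]
vertices. The same bound holds for $A:=X\cup Y\cup\bigcup_ST_S$.

Now let $R\subseteq V\setminus A$ with $|R|\le\xi n$ and $r$ dividing
$|A\cup R|$. By~\eqref{eq:res}, we can greedily cover $R$ by disjoint
$r$-cliques, each consisting of one vertex of $R$ and $r-1$ vertices of $X$.
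Let $X'$ be the unused part of $X$. Every $|T_S|$ is a multiple of $r$, and
hence so is $|X'\cup Y|$. Cut $X'\cup Y$, in the order of the list, into
consecutive blocks of size $r$. No vertex of $Y$ has been removed, so
successive vertices of $X'\cup Y$ are at most two positions apart, and every
block is short. Take a factor of $T_S\cup S$ for each block $S$, and a factor
of $T_S$ for each other short set $S$. Together with the cliques covering $R$,
these form a factor of $A\cup R$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

Lemma~\ref{lem:box} also gives an explicit sufficient condition for (G3). Let
$k=\lceil(r-1)/\ell\rceil\le q$ and suppose that
$\delta(G)\ge(1-\frac1k+2\mu)n$. Then any $k$ or fewer vertices have at least
$2\mu n$ common neighbors, so $N(v)\setminus W$ contains at least $(\mu n)^k$
ordered $k$-cliques whenever $|W|\le\mu n$. By Lemma~\ref{lem:box}, whose proof
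uses only (G2), this set contains a clique of size $k\ell\ge r-1$. Thus, under
(G2), minimum degree
\[
\left(\max\left\{1-\frac\ell r,\ 1-\frac1k,\ \frac12\right\}+2\mu\right)n
\]
forces a $K_r$-factor.

For $(r,\ell)=(6,3)$ this is $(\frac12+2\mu)n$. Theorem~\ref{thm:main} gives
the same constant $\frac12$, since Lemma~\ref{lem:box} with $p=2$ shows that
$\varrho^*_3(5,f)=0$. By contrast, the threshold under $\alpha_3(G)=o(n)$ is
$(\frac6{11}+o(1))n$ by~\cite{HWY}. So Lemma~\ref{lem:box} cannot hold under
that weaker assumption, and we do not reprove the theorem of Hou, Wang and Yin.
The lemma is used only in Lemmas~\ref{lem:frac} and~\ref{lem:fragile}. It would
be interesting to replace these two steps so as to obtain an equally short
proof of their theorem.

\begin{thebibliography}{99}

\bibitem{AS} N.~Alon and J.~H. Spencer, \emph{The Probabilistic Method},
4th edition, Wiley, 2016.

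\bibitem{BHS} J.~Balogh, P.~Hu and M.~Simonovits, Phase transitions in
Ramsey--Tur\'an theory, \emph{J. Combin. Theory Ser. B} 114 (2015), 148--169.

\bibitem{BMS} J.~Balogh, T.~Molla and M.~Sharifzadeh, Triangle factors of
graphs without large independent sets and of weighted graphs,
\emph{Random Structures Algorithms} 49 (2016), 669--693.

\bibitem{CHKWY} F.~Chang, J.~Han, J.~Kim, G.~Wang and D.~Yang, Embedding
clique-factors in graphs with low $\ell$-independence number,
\emph{J. Combin. Theory Ser. B} 161 (2023); arXiv:2111.10512.

\bibitem{CHY} M.~Chen, J.~Han and D.~Yang, Clique-factors in graphs with low
$K_\ell$-independence number, arXiv:2509.16851.

\bibitem{FS} J.~Fox and B.~Sudakov, Dependent random choice,
\emph{Random Structures Algorithms} 38 (2011), 68--99.

\bibitem{HS} A.~Hajnal and E.~Szemer\'edi, Proof of a conjecture of
P.~Erd\H{o}s, in \emph{Combinatorial Theory and its Applications II},
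North-Holland, 1970, 601--623.

\bibitem{HHWY} J.~Han, P.~Hu, G.~Wang and D.~Yang, Clique-factors in graphs
with sublinear $\ell$-independence number, \emph{Combin. Probab. Comput.} 32
(2023); arXiv:2203.02169.

\bibitem{HWY} X.~Hou, X.~Wang and Z.~Yin, Clique factors in dense graphs
without large $K_\ell$-free sets, arXiv:2612.33244.

\bibitem{KM} P.~Keevash and R.~Mycroft, A geometric theory for hypergraph
matching, \emph{Mem. Amer. Math. Soc.} 233 (2015).

\bibitem{KS} C.~Knierim and P.~Su, $K_r$-factors in graphs with low
independence number, \emph{J. Combin. Theory Ser. B} 148 (2021), 60--83.

\bibitem{Kom} J.~Koml\'os, Tiling Tur\'an theorems, \emph{Combinatorica} 20
(2000), 203--218.

\bibitem{KSW} M.~Kwan, R.~Safavi and Y.~Wang, Counting perfect matchings in
Dirac hypergraphs, preprint, 2024.

\bibitem{LM} A.~Lo and K.~Markstr\"om, $F$-factors in hypergraphs via
absorption, \emph{Graphs Combin.} 31 (2015), 679--712.

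\bibitem{Mon} R.~Montgomery, Spanning trees in random graphs,
\emph{Adv. Math.} 356 (2019), 106793.

\bibitem{NP} R.~Nenadov and Y.~Pehova, On a Ramsey--Tur\'an variant of the
Hajnal--Szemer\'edi theorem, \emph{SIAM J. Discrete Math.} 34 (2020),
1001--1010.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, Perfect matchings in
large uniform hypergraphs with large minimum collective degree,
\emph{J. Combin. Theory Ser. A} 116 (2009), 613--636.

\end{thebibliography}

\end{document}
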